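\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mtx}[1]{\mathsf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Nonstationary Gauss-Markov Sources:\\ A Short Proof of the Dispersion Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Tian and Kostina's dispersion theorem for lossy compression of the Gauss-Markov source $U_i=aU_{i-1}+Z_i$ with $a>1$. The proof covers all distortion levels and excess-distortion probabilities in that theorem, and it attains the remainder $O(\log n/n)$ recently obtained by Ta\c{s}\c{c}\i{} and Kostina. Both earlier proofs attach a proxy distribution to each source sequence and then analyze the test channel adapted to that proxy. We use one fixed Gaussian test channel. This is made possible by an explicit lower bound on the probability of a thin spherical shell, which reduces to studying a quadratic polynomial in a single Gaussian variable. The exponentially large eigenvalue of the source covariance needs no separate treatment, and parameter estimation plays no part. Independently, we derive Tian and Kostina's Gaussian estimation bounds from one determinant.
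\end{abstract}

\begin{IEEEkeywords}
Lossy compression, dispersion, finite blocklength analysis, unstable processes, sources with memory, lossy asymptotic equipartition property.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Overview}
\IEEEPARstart{T}{he} subject of this paper is the process
\begin{align}
U_0=0,\qquad U_i=aU_{i-1}+Z_i,\quad i\ge 1, \label{eq:model}
\end{align}
driven by i.i.d.\ noise $Z_i\sim\mathcal N(0,\sigma^2)$. When $a>1$, its variance grows exponentially. Let $R(n,d,\epsilon)$ be the least rate at which $n$ samples can be reproduced within mean squared error $d$ with probability at least $1-\epsilon$. The main result of Tian and Kostina~\cite[Ths.~5--7]{TK21} determines $R(n,d,\epsilon)$ for $a>1$ up to and including the term of order $1/\sqrt n$. We give a simpler proof of that result.

The hard direction is achievability. It requires a lower bound on the probability that a random codeword falls within distortion $d$ of a given source sequence. A change of measure reduces this to the probability that the output of a test channel falls in a thin shell just inside the distortion ball. The difficulty is that the conditional mean of the distortion varies with the source sequence, so the shell is usually off center. Earlier proofs respond by adapting the test channel to the sequence.

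We leave the test channel alone and condition on its noise in all directions but one. The total distortion becomes a quadratic polynomial in one standard Gaussian variable, with slope of order $\sqrt n$. For a typical source sequence, this polynomial crosses the shell at an argument of size $O(\sqrt{\log n})$, where the Gaussian density is only polynomially small. The cost is $O(\log n)$ nats.

\subsection{Motivations}
The proof in~\cite{TK21} passes through a large deviation bound for the maximum likelihood (ML) estimate of $a$, and through two-sided bounds on the largest eigenvalue of the covariance matrix. Yet the dispersion is given by the same formula as for $|a|<1$. It is natural to look for an argument that does not distinguish the two cases. The one given here treats every $a\ge0$ at once. Its outside ingredients are three textbook results, each stated where it is used: Cauchy's interlacing theorem, the Berry-Esseen theorem, and reverse waterfilling.

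\subsection{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, and $\mtx M'$ for the transpose of $\mtx M$. The density of $\mathcal N(0,v)$ is $\varphi_v$, with $\varphi\triangleq\varphi_1$ and $Q(t)\triangleq\int_t^\infty\varphi$. Logarithms are natural. Constants in $O(\cdot)$ may depend on $a,\sigma,d,\epsilon$. Unmarked sums and products run over $1\le i\le n$, and the dependence of vectors and eigenvalues on $n$ is suppressed.

\section{Previous Works}

\subsection{Nonasymptotic Rate-distortion Theory}
Gray~\cite{Gray70} found the rate-distortion function of Gaussian autoregressive sources, including unstable ones; see also Hashimoto and Arimoto~\cite{HA80}. The dispersion of memoryless sources is due to Ingber and Kochman~\cite{IK11} and to Kostina and Verd\'u~\cite{KV12}. Tan~\cite{Tan26} recently determined the third-order term for discrete memoryless sources.

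Tian and Kostina treated the source~\eqref{eq:model} for $|a|<1$ in~\cite{TK19} and for $a>1$ in~\cite{TK21}. The achievability remainder in~\cite{TK21} is $O(1/(\sqrt n\log n))$. The closest later work is that of Ta\c{s}\c{c}\i{} and Kostina~\cite{TaK26}. They prove a Gaussian approximation with remainder $O(\log n/n)$ for abstract sources with independent components, and apply it to stationary and nonstationary Gaussian autoregressive sources. Their result is considerably more general than ours, and the improved remainder is theirs. Our contribution is the proof.

\subsection{The Lossy AEP}
A lower bound on the probability of a distortion ball in terms of the tilted information is called a lossy asymptotic equipartition property (AEP). The established method~\cite{YZ99,KV12} assigns a proxy distribution to the source sequence and takes the test channel that minimizes a conditional relative entropy for that proxy. The proxy is the empirical distribution in~\cite{YZ99,KV12}, a Gaussian law built from the ML estimate of $a$ in~\cite{TK19,TK21}, and a product of point masses in~\cite{TaK26}. Section~\ref{sec:discussion} compares this method with ours.

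We retain several ideas from the literature, and reprove them in the form we need. Decorrelation, interlacing, and the use of the limiting water level at finite $n$ appear in~\cite{TK19,TK21}. Removing the singularity of the logarithm through a determinant identity follows Gray~\cite{Gray70}. The converse argument is that of~\cite[Th.~7]{KV12}, and it rests on an inequality of Csisz\'ar~\cite{Cs74}. The reduction from a ball to a shell is as in~\cite[Lem.~1]{KV12}. Finally, conditioning a Gaussian vector on all directions but one is a classical device, known as stratification~\cite{DLS98}. The new step is to use that device to dispense with the proxy.

\section{The Dispersion of the Gauss-Markov Source}
\label{sec:main}
Throughout this section, $a\ge0$ and $\sigma>0$ are fixed.

\subsection{Operational and Informational Dispersions}
An $(n,M,d,\epsilon)$ code is a list of $M$ points of $\R^n$ such that, with probability at least $1-\epsilon$, one of them lies within squared distance $nd$ of $U_1^n\triangleq(U_1,\ldots,U_n)'$. The rate $R(n,d,\epsilon)$ is the minimum of $\frac1n\log M$ over such codes.

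Let $\R_{U_1^n}(d)$ be the minimum of $\frac1nI(U_1^n;\hat U)$ subject to $\E\|U_1^n-\hat U\|^2\le nd$. Let $\hat U^\star$ attain it, and put $\lambda_n\triangleq-\R'_{U_1^n}(d)$. The $\mathsf d$-tilted information~\cite{KV12} is
\begin{align}
\jmath(u,d)\triangleq-\log\E\exp\left(\lambda_n\big(nd-\|u-\hat U^\star\|^2\big)\right). \label{eq:tilted}
\end{align}
The rate-distortion function, the informational dispersion and the operational dispersion are, respectively,
\begin{align}
\R_U(d)&\triangleq\limsup_{n\to\infty}\R_{U_1^n}(d),\\
\mathbb V_U(d)&\triangleq\limsup_{n\to\infty}\frac1n\Var[\jmath(U_1^n,d)],\\
V_U(d)&\triangleq\lim_{\epsilon\to0}\limsup_{n\to\infty}
n\left(\frac{R(n,d,\epsilon)-\R_U(d)}{Q^{-1}(\epsilon)}\right)^2. \label{eq:opdisp}
\end{align}

\subsection{Second-order Coding Theorem}
Put $g(w)\triangleq1+a^2-2a\cos w$ and
\begin{align}
D(t)\triangleq\frac1{2\pi}\int_{-\pi}^{\pi}\min\left(t,\frac{\sigma^2}{g(w)}\right)dw. \label{eq:D}
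\end{align}
The function $D$ is continuous, and it is strictly increasing as long as it is below its supremum $d_{\max}$. For $a>1$, $d_{\max}=\sigma^2/(a^2-1)$. Given $d\in(0,d_{\max})$, let the water level $\theta$ solve $D(\theta)=d$, and set
\begin{align}
\bar R&\triangleq\frac1{4\pi}\int_{-\pi}^{\pi}\log\max\left(g(w),\frac{\sigma^2}{\theta}\right)dw,\\
\bar V&\triangleq\frac1{4\pi}\int_{-\pi}^{\pi}\min\left(1,\frac{\sigma^2}{\theta g(w)}\right)^2dw>0.
\end{align}

\begin{theorem}[Dispersion]
\label{thm:main}
For every $d\in(0,d_{\max})$, we have $\R_U(d)=\bar R$ and
\begin{align}
V_U(d)=\mathbb V_U(d)=\bar V.
\end{align}
\end{theorem}

The substance of Theorem~\ref{thm:main} lies in the next two bounds.

\begin{theorem}[Converse]
\label{thm:conv}
For every $d\in(0,d_{\max})$ and $\epsilon\in(0,1)$,
\begin{align}
R(n,d,\epsilon)\ge\bar R+\sqrt{\frac{\bar V}{n}}\,Q^{-1}(\epsilon)-\frac{\log n}{2n}+O\left(\frac1n\right).
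\end{align}
\end{theorem}

\begin{theorem}[Achievability]
\label{thm:ach}
For every $d\in(0,d_{\max})$ and $\epsilon\in(0,1)$,
\begin{align}
R(n,d,\epsilon)\le\bar R+\sqrt{\frac{\bar V}{n}}\,Q^{-1}(\epsilon)+O\left(\frac{\log n}{n}\right).
\end{align}
\end{theorem}

For $a>1$, Theorems~\ref{thm:main} and~\ref{thm:conv} are~\cite[Ths.~5 and~6]{TK21}, and Theorem~\ref{thm:ach} implies~\cite[Th.~7]{TK21}. Theorems~\ref{thm:conv}, \ref{thm:ach} and~\ref{thm:main} are proved in Appendices~\ref{app:conv}, \ref{app:ach} and~\ref{app:main}, respectively, from the lemmas below.

Dividing the source and the codewords by $\sqrt\theta$ replaces $(\sigma^2,d,\theta)$ by $(\sigma^2/\theta,d/\theta,1)$. It changes none of the rates or dispersions above. \emph{We therefore assume from now on that $\theta=1$.}

\subsection{The Spectrum}
Let $\mtx F$ be the $n\times n$ matrix with $1$ on the diagonal, $-a$ just below it, and $0$ elsewhere. Then $\mtx FU_1^n=Z_1^n$, so $U_1^n$ has covariance $\sigma^2(\mtx F'\mtx F)^{-1}$. The eigenvalues $\mu_1\le\cdots\le\mu_n$ of $\mtx F'\mtx F$ lie in $(0,\beta]$, where $\beta\triangleq(1+a)^2$. Their product is $(\det\mtx F)^2=1$. Since rotations preserve distances, we may replace $U_1^n$ by the vector $X$ with coordinates
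\begin{align}
X_i=\sigma_iG_i,\qquad \sigma_i^2\triangleq\sigma^2/\mu_i,
\end{align}
where the $G_i$ are i.i.d.\ $\mathcal N(0,1)$.

\begin{lemma}
\label{lem:spec}
For $n\ge2$ and every monotone $\psi\colon[0,\beta]\to\R$,
\begin{align}
\left|\sum\psi(\mu_i)-\frac n{2\pi}\int_{-\pi}^{\pi}\psi(g(w))\,dw\right|\le|\psi(\beta)-\psi(0)|.
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:spec}. Define
\begin{align}
d_i\triangleq\min(1,\sigma_i^2),\qquad
\rho_i\triangleq\frac{d_i}{\sigma_i^2}=\min\left(1,\frac{\mu_i}{\sigma^2}\right).
\end{align}
Both numbers lie in $(0,1]$, and \emph{at least one of them equals $1$}. Lemma~\ref{lem:spec} gives
\begin{align}
\sum d_i&=nd+O(1), \label{eq:s1}\\
\sum d_i^2&=2n\bar V+O(1), \label{eq:s2}\\
\sum\log\frac1{\rho_i}=\sum\log\max(\mu_i,\sigma^2)&=2n\bar R+O(1), \label{eq:s3}\\
\sum\rho_i(1-\rho_i)&=2n\kappa+O(1). \label{eq:s4}
\end{align}
The first equality in~\eqref{eq:s3} uses $\prod\mu_i=1$. For~\eqref{eq:s4}, apply the lemma separately to $\rho(t)\triangleq\min(1,t/\sigma^2)$ and to $\rho^2$, which gives
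\begin{align}
\kappa\triangleq\frac1{4\pi}\int_{-\pi}^{\pi}\rho(g(w))\big(1-\rho(g(w))\big)\,dw.
\end{align}
We have $\kappa>0$, because $D(1)<d_{\max}$ forces $0<g<\sigma^2$ on a set of positive measure. Comparing~\eqref{eq:s3} with~\eqref{eq:s4} termwise also shows that $\bar R\ge\kappa>0$.

\subsection{The Test Channel}
Realize the source as $X=Y+N$, where all coordinates of $Y$ and $N$ are independent and
\begin{align}
Y_i\sim\mathcal N(0,\sigma_i^2-d_i),\qquad N_i\sim\mathcal N(0,d_i).
\end{align}
A Gaussian of variance $0$ is a constant. By the formula for Gaussian conditioning, the law of $N$ given $X=x$ is that of
\begin{align}
m+\mtx CW,\quad m_i\triangleq\rho_ix_i,\quad \mtx C\triangleq\diag\big(\sqrt{1-\rho_i}\big), \label{eq:post}
\end{align}
where $W\sim\mathcal N(0,\mtx I_n)$. In place of~\eqref{eq:tilted} we work with the explicit functions
\begin{align}
J(x)&\triangleq\frac12\sum\left(\rho_ix_i^2+\log\frac1{\rho_i}-d\right),\\
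L(x,y)&\triangleq\exp\left(J(x)+\frac{nd-\|x-y\|^2}{2}\right). \label{eq:L}
\end{align}

\begin{lemma}[Change of measure]
\label{lem:com}
For all $x,y\in\R^n$,
\begin{align}
\E[L(X,y)]&\le1, \label{eq:csiszar}\\
P_{Y|X=x}(dy)&=L(x,y)\,P_Y(dy). \label{eq:bayes}
\end{align}
\end{lemma}

\begin{lemma}[Quantiles of $J$]
\label{lem:quant}
Let $\epsilon_n=\epsilon+O(1/\sqrt n)$ with $\epsilon\in(0,1)$. For all large $n$ there is $t_n$ with $\prob{J(X)>t_n}=\epsilon_n$, and
\begin{align}
t_n=n\bar R+\sqrt{n\bar V}\,Q^{-1}(\epsilon)+O(1). \label{eq:tn}
\end{align}
\end{lemma}

These are proved in Appendices~\ref{app:com} and~\ref{app:quant}. They suffice for the converse.

\subsection{The Lossy AEP without a Proxy}
The next lemma is the key to achievability. It does not require the shell to be centered at the mean $\E\|m+\mtx CW\|^2=\|m\|^2+\tr\mtx C^2$.

\begin{lemma}[Gaussian shells]
\label{lem:shell}
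Let $W\sim\mathcal N(0,\mtx I_n)$, $m\in\R^n$ and $r>0$, and let $\mtx C$ be diagonal with entries in $[0,1]$. Put
\begin{align}
b\triangleq\|\mtx Cm\|,\qquad
\Delta\triangleq\big|\|m\|^2+\tr\mtx C^2-r\big|+5\sqrt n.
\end{align}
If $\Delta\le b^2$, then
\begin{align}
\prob{r-1\le\|m+\mtx CW\|^2\le r}\ge\frac{\varphi(\Delta/b)}{8\sqrt r}.
\end{align}
\end{lemma}

Let $\mathcal B(x)\triangleq\{y\colon\|x-y\|^2\le nd\}$ be the distortion ball. Applying Lemma~\ref{lem:shell} to~\eqref{eq:post} yields the following.

\begin{lemma}[Lossy AEP]
\label{lem:aep}
Let $K\triangleq1+9/(2\kappa)$. For all large $n$,
\begin{align}
\prob{P_Y(\mathcal B(X))<n^{-K}e^{-J(X)}}\le\frac4{\sqrt n}.
\end{align}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:aep}.

\section{Parameter Estimation}
\label{sec:est}
The estimation bounds of~\cite{TK21} are no longer needed for the coding theorem, but they are of interest in themselves. They too have a short derivation, which is independent of the rest of this paper. Let $a>1$, $\eta>0$ and $n\ge2$. The ML estimate and its error exponents are
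\begin{align}
\hat a&\triangleq\frac{\sum_{i=1}^{n-1}U_iU_{i+1}}{\sum_{i=1}^{n-1}U_i^2},\\
P^\pm(n,\eta)&\triangleq-\frac1n\log\prob{\pm(\hat a-a)>\eta}.
\end{align}
Put $\eta_1\triangleq a-1/a$, $\eta_2\triangleq(3a+\sqrt{a^2+8})/4$, $I^+\triangleq\log(a+2\eta)$, and
\begin{align}
I^-\triangleq\begin{cases}
\log a,&\eta\le\eta_1,\\
\frac12\log\frac{1-a^2+2a\eta}{1-(a-\eta)^2},&\eta_1<\eta<\eta_2,\\
\log(2\eta-a),&\eta\ge\eta_2.
\end{cases} \label{eq:Iminus}
\end{align}

\begin{theorem}
\label{thm:est}
Fix a sign and put $\tilde a\triangleq a\pm2\eta$. For $t>0$ let
\begin{gather*}
A\triangleq1+(1-t)a^2+t\tilde a^2,\qquad B\triangleq(1-t)a+t\tilde a,\\
p_0\triangleq1,\qquad p_\ell\triangleq A-B^2/p_{\ell-1}.
\end{gather*}
\begin{enumerate}
\item If $p_1,\ldots,p_{n-1}>0$, then
\begin{align}
P^\pm(n,\eta)\ge\frac1{2n}\sum_{\ell=1}^{n-1}\log p_\ell.
\end{align}
\item We have $\liminf_nP^\pm(n,\eta)\ge I^\pm$. Also $I^+\ge I^-$, so the two-sided error exponent is at least $I^-$.
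\item If $\eta(n)\ge e^{-o(n)}$, then $\liminf_nP^\pm(n,\eta(n))\ge\log a$.
\end{enumerate}
\end{theorem}

\begin{remark}
With $t=\sigma^2s/(2\eta)$, the recursion for $p_\ell$ is the one satisfied by $1-2\sigma^2\alpha_\ell$ (upper sign) or $1-2\sigma^2\beta_\ell$ (lower sign) in the notation of~\cite{TK21}. Thus Theorem~\ref{thm:est} contains~\cite[Ths.~1--3]{TK21}. We do not consider sub-Gaussian noise. The proof, in Appendix~\ref{app:est}, combines Chernoff's bound for a likelihood ratio test~\cite{Ch52} with a tridiagonal determinant of the kind used by White~\cite{Wh58}.
\end{remark}

\section{Discussion}
\label{sec:discussion}

\subsection{Why No Proxy Is Needed}
Under the fixed channel~\eqref{eq:post}, the shell lies a random number of standard deviations from the conditional mean of the distortion. To discard only $O(1/\sqrt n)$ of the source probability, one must allow this number to be of order $\sqrt{\log n}$. That far out, the additive error in the Berry-Esseen theorem can exceed the probability being estimated. Lemma~\ref{lem:shell} has no additive error, so the channel need not be recentered.

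Recentering is what makes the proxy method long, even for Gaussian sources. The slope of the recentered channel is an implicit function of the source sequence. One must show that it is close to the nominal slope, bound the moments of the distortion at that random slope, apply a conditional normal approximation, and compare the tilted informations at the two slopes. In~\cite{TK21}, this takes Theorems~8, 11 and~12 and Lemmas~7 and~8, together with the estimation bounds and arguments imported from~\cite{TK19}. The point-mass proxy of~\cite{TaK26} removes the estimator. That approach still uses the auxiliary minimization, and it requires checking a tilted sixth-moment condition and a curvature condition. None of these steps occurs here.

\subsection{Why Nonstationarity Causes No Difficulty}
The largest variance $\sigma_1^2$ enters $J(X)$ and the conditional distortion only through $d_1$ and $\rho_1$, both of which lie in $(0,1]$. The one unbounded term is $\log(1/\rho_1)$, and the identity $\prod\mu_i=1$ accounts for it exactly. Hence $\sigma_1^2$ is never estimated. Moreover, both coding bounds use the limiting water level, so no rate of convergence of the finite-$n$ water levels is required.

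\section{Conclusion}
The dispersion theorem for the nonstationary Gauss-Markov source follows from eigenvalue interlacing, one completion of a square, one application of the Berry-Esseen theorem, and a one-dimensional estimate for Gaussian shells. The dynamics enter the coding bounds only through the four sums~\eqref{eq:s1}--\eqref{eq:s4}. We have not tried to optimize the constant $K$, and the argument as given does not identify the third-order term.

\appendices

\section{Proofs of the Preliminary Lemmas}

\subsection{Proof of Lemma~\ref{lem:spec}}
\label{app:spec}
\begin{proof}
Deleting the last row and column of $\mtx F'\mtx F$ leaves a tridiagonal matrix with diagonal entries $1+a^2$ and adjacent entries $-a$. Its eigenvectors are $(\sin(ij\pi/n))_{j=1}^{n-1}$, with eigenvalues $g(i\pi/n)$, for $1\le i\le n-1$. Cauchy's interlacing theorem~\cite[Sec.~4.3]{HJ13} states that the $i$-th smallest eigenvalue of such a principal submatrix lies between the $i$-th and $(i+1)$-th smallest eigenvalues of the full symmetric matrix. Since $g$ is nondecreasing on $[0,\pi]$, this reads $\mu_i\le g(i\pi/n)\le\mu_{i+1}$.

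Put $\mu_0\triangleq0$ and $\mu_{n+1}\triangleq\beta$. Then, for $1\le i\le n$,
\begin{align*}
\mu_{i-1}\le g(w)\le\mu_{i+1}\quad\text{if }\ \frac{(i-1)\pi}{n}\le w\le\frac{i\pi}{n}.
\end{align*}
We may assume that $\psi$ is nondecreasing. Integrating gives
\begin{align*}
\sum_{i=0}^{n-1}\psi(\mu_i)\le\frac n\pi\int_0^\pi\psi(g(w))\,dw\le\sum_{i=2}^{n+1}\psi(\mu_i).
\end{align*}
Both outer sums are within $\psi(\beta)-\psi(0)$ of $\sum_{i=1}^n\psi(\mu_i)$, and $g$ is even.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:com}}
\label{app:com}
\begin{proof}
We have $\sigma_i^2\rho_i=d_i$. We also have $\sigma_i^{-2}-\rho_i+1=1/d_i$, as one sees in each of the cases $d_i=1$ and $\rho_i=1$. Let $f_X$ be the density of $X$. Then
\begin{align}
f_X(x)L(x,y)
&=\prod\frac{1}{\sqrt{2\pi d_i}}\exp\left(-\frac{x_i^2}{2d_i}+x_iy_i-\frac{y_i^2}{2}\right)\notag\\
&=\prod\varphi_{d_i}(x_i-d_iy_i)\,e^{-(1-d_i)y_i^2/2}. \label{eq:square}
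\end{align}
Integrating over $x$ gives~\eqref{eq:csiszar}. If $y$ is in the support of $Y$, then $y_i=0$ whenever $d_i<1$. In that case~\eqref{eq:square} equals $\prod\varphi_{d_i}(x_i-y_i)$, which is the density of $X$ given $Y=y$. Bayes' rule gives~\eqref{eq:bayes}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:quant}}
\label{app:quant}
\begin{proof}
Since $\rho_iX_i^2=d_iG_i^2$,
\begin{align*}
J(X)=\E J(X)+\frac12\sum d_i(G_i^2-1).
\end{align*}
This has a continuous distribution, so $t_n$ exists. By~\eqref{eq:s1}--\eqref{eq:s3}, its mean is $n\bar R+O(1)$ and its variance is $s_n^2=n\bar V+O(1)$.

The Berry-Esseen theorem~\cite[Sec.~XVI.5]{Fe71} states that independent centered variables $\zeta_i$ of total variance $s^2>0$ satisfy
\begin{align*}
\sup_z\left|\prob{\sum\zeta_i>zs}-Q(z)\right|\le\frac{6}{s^{3}}\sum\E|\zeta_i|^3.
\end{align*}
For $\zeta_i=d_i(G_i^2-1)/2$, the right side is $O(1/\sqrt n)$ because $d_i\le1$. Hence $Q\big((t_n-\E J(X))/s_n\big)=\epsilon+O(1/\sqrt n)$. As $Q^{-1}$ is Lipschitz near $\epsilon$, \eqref{eq:tn} follows.
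\end{proof}

\section{Converse Proof}
\label{app:conv}
\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Take $\epsilon_n=\epsilon+1/\sqrt n$ in Lemma~\ref{lem:quant}. For any $(n,M,d,\epsilon)$ code for $X$, the following event has probability at least $1/\sqrt n$: $J(X)>t_n$, and some codeword $y$ lies in $\mathcal B(X)$. On this event, $L(X,y)>e^{t_n}$ for that codeword. The union bound, Markov's inequality and~\eqref{eq:csiszar} give
\begin{align*}
1/\sqrt n\le Me^{-t_n}.
\end{align*}
Thus $\log M\ge t_n-\frac12\log n$, and~\eqref{eq:tn} completes the proof.
\end{proof}

\section{Achievability Proof}
\label{app:ach}
\begin{proof}[Proof of Theorem~\ref{thm:ach}]
Take $\epsilon_n=\epsilon-5/\sqrt n$ in Lemma~\ref{lem:quant}. Draw $M=\lceil n^{K+1}e^{t_n}\rceil$ codewords from $P_Y$, independently of each other and of $X$. Given $X=x$, they all miss $\mathcal B(x)$ with probability at most $\exp(-MP_Y(\mathcal B(x)))$. This is at most $e^{-n}$ if $J(x)\le t_n$ and $P_Y(\mathcal B(x))\ge n^{-K}e^{-J(x)}$. By Lemma~\ref{lem:aep}, the excess-distortion probability averaged over codebooks is therefore at most
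\begin{align*}
\epsilon_n+4/\sqrt n+e^{-n}\le\epsilon.
\end{align*}
So some codebook is an $(n,M,d,\epsilon)$ code. Since $t_n\to\infty$, we have $\log M=t_n+O(\log n)$, and~\eqref{eq:tn} completes the proof.
\end{proof}

\section{Proof of the Lossy AEP}
\label{app:aep}

\subsection{Proof of Lemma~\ref{lem:shell}}
\begin{proof}
Note that $b^2\ge\Delta>0$. Let $v\triangleq\mtx Cm/b$, a unit vector, and write $W=\xi v+W_\perp$ with $\xi\triangleq\langle W,v\rangle$. Then $\xi\sim\mathcal N(0,1)$ is independent of $W_\perp$. The choice of $v$ gives $\langle m,\mtx Cv\rangle=b$ and $\langle m,\mtx CW_\perp\rangle=0$. Hence $\|m+\mtx CW\|^2=q(\xi)$, where
\begin{align}
q(s)&\triangleq\|m+\mtx CW_\perp+s\,\mtx Cv\|^2 \label{eq:q1}\\
&=q(0)+2s\big(b+\langle\mtx CW_\perp,\mtx Cv\rangle\big)+s^2\|\mtx Cv\|^2 \label{eq:q2}
\end{align}
and $q(0)=\|m\|^2+\|\mtx CW_\perp\|^2$.

The centered Gaussian vector $\mtx CW_\perp$ has covariance $\mtx C(\mtx I_n-vv')\mtx C$. The eigenvalues of this matrix lie in $[0,1]$ and sum to $\tr\mtx C^2-\|\mtx Cv\|^2$. So $\|\mtx CW_\perp\|^2$ has mean within $1$ of $\tr\mtx C^2$ and variance at most $2n$. By Chebyshev's inequality, it is within $3\sqrt n$ of its mean except with probability at most $2/9$. By symmetry, $\langle\mtx CW_\perp,\mtx Cv\rangle\ge0$ with probability at least $1/2$. Since $3\sqrt n+1\le5\sqrt n-1$, the two conditions
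\begin{align}
|q(0)-r|\le\Delta-1,\qquad\langle\mtx CW_\perp,\mtx Cv\rangle\ge0 \label{eq:good}
\end{align}
hold together with probability at least $\frac12-\frac29>\frac14$.

Fix $W_\perp$ satisfying~\eqref{eq:good}. From~\eqref{eq:q2} and $\Delta\le b^2$,
\begin{align*}
q(\Delta/b)&\ge q(0)+2\Delta\ge r,\\
q(-\Delta/b)&\le q(0)-2\Delta+\Delta^2/b^2\le q(0)-\Delta\le r-1.
\end{align*}
So $[-\Delta/b,\Delta/b]$ contains an interval on which $q$ passes from $r-1$ to $r$ while staying between these values. On that interval, \eqref{eq:q1} and the Cauchy-Schwarz inequality give $|dq/ds|\le2\sqrt q\le2\sqrt r$. Its length is therefore at least $1/(2\sqrt r)$, and $\xi$ falls in it with probability at least $\varphi(\Delta/b)/(2\sqrt r)$. Averaging over $W_\perp$ proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:aep}}
\begin{proof}
On the shell $nd-1\le\|x-y\|^2\le nd$, we have $L(x,y)\le e^{J(x)+1/2}$. Hence~\eqref{eq:bayes} and~\eqref{eq:post} give
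\begin{align}
&P_Y(\mathcal B(x))\notag\\
&\quad\ge e^{-J(x)-1/2}\,\prob{nd-1\le\|m+\mtx CW\|^2\le nd}. \label{eq:ball}
\end{align}
We apply Lemma~\ref{lem:shell} with $r=nd$. At $x=X$, we have $m_i^2=\rho_id_iG_i^2$. Since $(1-\rho_i)d_i=1-\rho_i$,
\begin{align}
\|m\|^2+\tr\mtx C^2&=\sum d_i+\sum\rho_id_i(G_i^2-1), \label{eq:typ1}\\
b^2&=\sum\rho_i(1-\rho_i)G_i^2. \label{eq:typ2}
\end{align}

Both are controlled by the usual Chernoff bound for $\chi^2$ sums. For $|s|\le1/4$,
\begin{align*}
\log\E\,e^{s(G_1^2-1)}=-s-\tfrac12\log(1-2s)\le2s^2.
\end{align*}
Taking $s=\pm\tau/(4n)$ shows that, for any weights $w_i\in[0,1]$ and any $0\le\tau\le n$,
\begin{align*}
\prob{\left|\sum w_i(G_i^2-1)\right|>\tau}\le2e^{-\tau^2/(8n)}.
\end{align*}
Let $n$ be large and choose $\tau=2\sqrt{n\log n}$. With probability at least $1-4/\sqrt n$, both~\eqref{eq:typ1} and~\eqref{eq:typ2} are within $\tau$ of their means. On that event, \eqref{eq:s1} and~\eqref{eq:s4} give
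\begin{align*}
\Delta\le3\sqrt{n\log n}\le\kappa n\le b^2.
\end{align*}
Lemma~\ref{lem:shell} and~\eqref{eq:ball} then yield
\begin{align*}
P_Y(\mathcal B(X))\ge e^{-J(X)-1/2}\,\frac{n^{-9/(2\kappa)}}{8\sqrt{2\pi nd}},
\end{align*}
which is at least $n^{-K}e^{-J(X)}$ for all large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}
\begin{proof}
We first identify the informational quantities. By Lemma~\ref{lem:spec}, $\frac1n\sum\min(t,\sigma_i^2)\to D(t)$ for each $t>0$. Also $D(t)<d$ for $t<1$ and $D(t)>d$ for $t>1$. Hence, for large $n$, we have $nd<\sum\sigma_i^2$, and the solution $\theta_n$ of $\sum\min(\theta_n,\sigma_i^2)=nd$ tends to $1$.

Reverse waterfilling~\cite[Sec.~10.3.3]{CT06} states that
\begin{align}
\R_{U_1^n}(d)=\frac1{2n}\sum\log\max(1,\sigma_i^2/\theta_n), \label{eq:rwf}
\end{align}
with negative slope $\lambda_n=1/(2\theta_n)$, and that the optimal reproduction of $X$ has independent coordinates $\mathcal N(0,\max(0,\sigma_i^2-\theta_n))$. Evaluating the Gaussian convolution in~\eqref{eq:tilted} shows that $\jmath(U_1^n,d)$ is a constant plus $\frac12\sum X_i^2/\max(\theta_n,\sigma_i^2)$. Therefore
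\begin{align}
\Var[\jmath(U_1^n,d)]=\frac12\sum\min(1,\sigma_i^2/\theta_n)^2. \label{eq:varj}
\end{align}
Replacing $\theta_n$ by $1$ changes each maximum in~\eqref{eq:rwf} and each minimum in~\eqref{eq:varj} by a factor between $1$ and $\theta_n$, and turns them into $1/\rho_i$ and $d_i$. So~\eqref{eq:s3} and~\eqref{eq:s2} give $\R_U(d)=\bar R$ and $\mathbb V_U(d)=\bar V$.

Finally, by Theorems~\ref{thm:conv} and~\ref{thm:ach}, the inner limit in~\eqref{eq:opdisp} equals $\bar V$ for every $\epsilon\ne1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:est}}
\label{app:est}
\begin{proof}
1) Let $\mtx F_c$ be $\mtx F$ with $a$ replaced by $c$, and let
\begin{align*}
f_c(u)\triangleq(2\pi\sigma^2)^{-n/2}\exp\big(-\|\mtx F_cu\|^2/(2\sigma^2)\big).
\end{align*}
The map $c\mapsto\|\mtx F_cU_1^n\|^2$ is a parabola with its minimum at $\hat a$. So $\pm(\hat a-a)>\eta$ exactly when $f_{\tilde a}(U_1^n)>f_a(U_1^n)$.

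The matrix $\mtx H\triangleq(1-t)\mtx F_a'\mtx F_a+t\mtx F_{\tilde a}'\mtx F_{\tilde a}$ is tridiagonal, with diagonal $(A,\ldots,A,1)$ and adjacent entries $-B$. Elimination from the last row upward has pivots $p_0,\ldots,p_{n-1}$. If these are positive, then $\mtx H$ is positive definite with determinant $p_1\cdots p_{n-1}$. Markov's inequality gives
\begin{align}
\prob{\pm(\hat a-a)>\eta}\le\int f_a^{1-t}f_{\tilde a}^{\,t}=(\det\mtx H)^{-1/2}. \label{eq:det}
\end{align}

2) For $0<t<1$, we have $p_1=1+4t(1-t)\eta^2>p_0$. The map $p\mapsto A-B^2/p$ is nondecreasing and bounded above on $p>0$, so $p_\ell$ increases to a root of $p^2-Ap+B^2$. This polynomial is negative at $1$, so the limit is its larger root $p(t)$. Thus
\begin{align*}
\liminf_{n\to\infty}P^\pm(n,\eta)\ge\tfrac12\log p(t),
\end{align*}
and by continuity this holds for all $t\in[0,1]$. The values $p(0)=a^2$ and $p(1)=\max(1,\tilde a^2)$ give $I^+$ and the first and third cases of~\eqref{eq:Iminus}.

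For the second case, put $c\triangleq a-\eta$. Then $1-ac=a(\eta-\eta_1)>0$. Also $1-\tilde ac>0$, since this expression is concave in $\eta$, positive at $\eta_1$ and zero at $\eta_2$. These two numbers sum to $2(1-c^2)$, so $|c|<1$ and
\begin{align*}
t\triangleq\frac{1-ac}{2(1-c^2)}\in(0,1).
\end{align*}
With $p^\star\triangleq(1-a\tilde a)/(1-c^2)$, substitution gives $B=cp^\star$ and $A=1-a\tilde a+2cB=(1+c^2)p^\star$. The roots are therefore $p^\star$ and $c^2p^\star$, and $p(t)=p^\star$, as required.

To see that $I^-\le I^+$, note that $2\sqrt{p(t)}=\sqrt{A+2B}+\sqrt{A-2B}$. For $t\in[0,1]$, the number $A+2B$ is a convex combination of $(a+1)^2$ and $(\tilde a+1)^2$, and $A-2B$ is one of $(a-1)^2$ and $(\tilde a-1)^2$. Hence $\sqrt{p(t)}\le a+2\eta$.

3) Take $t=1/2$. Then $B=a\pm\eta$ and $\mtx H=\mtx F_B'\mtx F_B+\eta^2\diag(1,\ldots,1,0)$. Keeping only the $(n-1)$-th entry of the diagonal term gives
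\begin{align*}
\det\mtx H\ge1+\eta^2\big[(\mtx F_B'\mtx F_B)^{-1}\big]_{n-1,n-1}\ge\eta^2B^{2(n-2)}.
\end{align*}
Now use~\eqref{eq:det} with $\eta=\min(\eta(n),1/n)$, for which $B\to a$ and $\log\eta=o(n)$.
\end{proof}

\end{document}
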